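\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\pair}[1]{\left\langle #1 \right\rangle}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\inter}{\mathrm{int}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}
\title[Uniqueness for the connection Laplacian]
{A short proof of uniqueness in the inverse problem for the connection Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kurylev, Oksanen and Paternain that a
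Riemannian manifold, a Hermitian vector bundle, a compatible connection and a
potential are determined by the hyperbolic Dirichlet-to-Neumann operator, known
on a part of the boundary for a sharp time. Equal data give a unitary operator
between two $L^2$ spaces, and the Stone--Weierstrass theorem shows that this
operator comes from a map of the manifolds. No local reconstruction or gluing
is needed.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a short proof of the main theorem of Kurylev,
Oksanen and Paternain \cite{KOP}, on the determination of a connection
Laplacian from boundary measurements of waves. We keep the full generality of
that theorem: the manifold and the bundle are arbitrary, the measurements are
made on any open piece of the boundary, and the observation time is sharp.

Let us describe the setting. Throughout, $(M,g)$ is a smooth, compact, connected
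Riemannian manifold with non-empty boundary, with distance function $d$ and
interior unit normal $\nu$. Let $E\to M$ be a smooth Hermitian vector bundle,
$\nabla$ a smooth connection compatible with the Hermitian structure, and $V$ a
potential, that is, a smooth field of symmetric endomorphisms of $E$. Put
\[
P=\nabla^*\nabla+V .
\]
For $f\in C_0^\infty(\R\times\p M;E)$, let $u^f$ be the smooth solution of
\begin{equation}\label{wave}
(\p_t^2+P)u=0\ \text{ in }\R\times M,\qquad
u|_{\R\times\p M}=f,\qquad u=0\ \text{ for }t\ll0 .
\end{equation}
Given $T>0$ and a non-empty open set $\cS\subset\p M$, the measurements are
modelled by the Dirichlet-to-Neumann operator
\[
\Lambda^{2T}_{\cS}f=\nabla_\nu u^f|_{(0,2T)\times\cS},
\qquad f\in C_0^\infty((0,2T)\times\cS;E).
\]

\begin{Theorem}[{\cite[Theorem 1.1]{KOP}}]\label{main}
Let $(M_i,g_i,E_i,\nabla_i,V_i)$ and $\cS_i\subset\p M_i$, $i=1,2$, be as above,
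and let
\[
T>\max_{x\in M_i}d_i(x,\cS_i),\qquad i=1,2 .
\]
Assume that $\phi^*\Lambda^{2T}_{\cS_2}=\Lambda^{2T}_{\cS_1}\phi^*$ for a
Hermitian vector bundle isomorphism $\phi:E_1|_{\cS_1}\to E_2|_{\cS_2}$.
Then $\phi$ extends to a Hermitian vector bundle isomorphism $\Phi:E_1\to E_2$
which covers an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$ and satisfies
$\Phi^*\nabla_2=\nabla_1$ and $\Phi^*V_2=V_1$.
\end{Theorem}

The diffeomorphism $\psi:\cS_1\to\cS_2$ covered by $\phi$ is not assumed to be
an isometry. The maps $\Phi$ and $\Psi$ are smooth up to the whole boundary.

Results of this type rest on the Boundary Control method of Belishev
\cite{B87}, which was carried over to manifolds in \cite{BK}; see also
\cite{KKL}, and \cite{KK} for partial data. The proof in \cite{KOP} recovers the
coefficients near $\cS$ by focusing waves at points. It then moves the data
along chains of interior balls, keeping account of the time spent, and glues
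the local pieces into a manifold and a bundle. We know of no other proof of
Theorem \ref{main} in this generality. The later works \cite{HLOS,Chien,SS}
treat interior measurements on manifolds without boundary.

Our proof compares the two structures directly. The Blagovestchenskii identity
\cite{Bl} gives a unitary operator $U:L^2(M_1;E_1)\to L^2(M_2;E_2)$ that
matches the waves, and a reflection in time shows that $U$ intertwines the
Dirichlet realizations of $P_1$ and $P_2$. We then consider the algebra
\[
\cA=\{a\in C(M_1;\R);\ UaU^{-1}\text{ is multiplication by a function in }
C(M_2;\R)\}.
\]
Together with any function, $\cA$ contains the distance functions to its
sublevel sets. A connectedness argument deduces from this that $\cA$ is all of
$C(M_1;\R)$. The maps $\Psi$ and $\Phi$ can then be read off from $U$, and they
are global from the start.

The only deep input is the local unique continuation theorem, which \cite{KOP}
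also uses. We need no focusing, cut locus, transport of data or gluing, and we
take boundary traces only of smooth solutions. On the other hand, our argument
proves the uniqueness asserted in Theorem \ref{main} and does not provide the
reconstruction procedure that \cite{KOP} gives in addition.

Several ideas are borrowed. The closest precedent is the algebraic form of the
Boundary Control method due to Belishev and Demchenko \cite{BD}. There, for the
scalar equation with data on the whole boundary, the distance functions to
boundary patches generate $C(M)$ by the Stone--Weierstrass theorem, and $M$ is
recovered as a Gelfand spectrum. With partial data these functions need not
separate points: in a spiral corridor in the plane, all shortest paths from
$\cS$ to a distant region may pass through one point. This is why we use the
larger algebra $\cA$. Its closure property is a form of the ``inflation'' of
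subspaces by waves in Belishev's wave spectrum \cite{B13}. Continuation of the
data in time is known from \cite{B01,KL}, and odd extension of sources is a
standard device of the method. Obtaining an isometry from an intertwining
operator is in the spirit of \cite{ABE}, and the extension of $\Phi$ to the
boundary by parallel transport is the argument of \cite[Section 4.3]{KOP}.
What we add is the use of $\cA$, through Lemma \ref{distances} and Proposition
\ref{algebra}, in place of the local reconstruction, iteration and gluing.

The plan is as follows. Section 2 collects what we need about the wave
equation on one manifold. In Section 3 we construct $U$. In Section 4 we show
that $U$ is induced by a bundle isomorphism, which proves Theorem \ref{main}.

\section{Preliminaries}

\subsection{Normal coordinates}

For $X\subset M$ and $r>0$ we write
\[
M(X,r)=\{x\in M;\ d(x,X)<r\},\qquad B(p,r)=M(\{p\},r).
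\]
A ball $B(p,\rho)\subset M^\inter$ is \emph{normal} if $\exp_p$ maps the ball
of radius $\rho$ in $T_pM$ diffeomorphically onto it. The radial geodesics are
then the only shortest paths from $p$ to the points of $B(p,\rho)$. The radius
$\rho$ can be chosen uniformly for $p$ in a compact subset of $M^\inter$.

Let $\gamma_y$ be the geodesic with initial velocity $\nu$ at $y\in\p M$. For
small $\delta_0>0$, the map $(s,y)\mapsto\gamma_y(s)$ is a diffeomorphism from
$[0,\delta_0)\times\p M$ onto the collar $M(\p M,\delta_0)$, and for
$0\le s<\delta_0$,
\begin{equation}\label{collar}
d(z,\p M)=d(z,y)=s\quad\Longleftrightarrow\quad z=\gamma_y(s).
\end{equation}

\subsection{The direct problem}

We write $\pair{\cdot,\cdot}_E$ for the inner product in the fibers and
$\pair{\cdot,\cdot}$ for that of $L^2(M;E)$. For an open set $O\subset M$, we
denote by $L^2(O)$ the space of sections in $L^2(M;E)$ that vanish almost
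everywhere outside $O$. Green's formula for smooth sections reads
\begin{equation}\label{green}
\pair{u,Pv}-\pair{Pu,v}
=\int_{\p M}\big(\pair{u,\nabla_\nu v}_E-\pair{\nabla_\nu u,v}_E\big)\,dS .
\end{equation}

Let $H$ be the Dirichlet realization of $P$. It is self-adjoint and bounded
below, and we set
\[
C(t)=\cos(t\sqrt H),\qquad \cD=\bigcap_{k\ge1}\Dom(H^k).
\]
The operators $C(t)$ are bounded and self-adjoint, and
\begin{equation}\label{cosine}
2C(t)C(s)=C(s+t)+C(s-t).
\end{equation}
The space $\cD$ contains $C_0^\infty(M^\inter;E)$, and by elliptic regularity
its elements are smooth on $M$. For $w\in\cD$, the section $C(t)w$ is smooth on
$\R\times M$. It is the unique solution of the wave equation with zero boundary
values and Cauchy data $(w,0)$ at $t=0$.

It is convenient to center time intervals at the origin. For open
$\Gamma\subset\p M$ we put
\[
\cF(\Gamma,r)=C_0^\infty((-r,r)\times\Gamma;E),\qquad Wf=u^f(0),
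\]
and we let $\cF_\odd(\Gamma,r)$ be the subspace of sources that are odd in $t$.
We use finite speed of propagation in the following two forms:
\begin{align}
&u^f(t,x)=0&&\text{if }f\in\cF(\Gamma,r)\text{ and }d(x,\Gamma)\ge t+r,
\label{speed1}\\
&C(t)L^2(O)\subset L^2(M(O,r))&&\text{if }O\subset M\text{ is open and }|t|<r.
\label{speed2}
\end{align}
These follow from the usual energy estimate, exactly as in the scalar case
\cite{KKL}.

\begin{Lemma}\label{reflection}
Let $f\in\cF_\odd(\Gamma,r)$ and $f_t(s)=\frac12(f(s+t)+f(s-t))$. Then
$f_t\in\cF_\odd(\Gamma,r+|t|)$ and $C(t)Wf=Wf_t$.
\end{Lemma}

\begin{proof}
The first claim is immediate. By invariance of \eqref{wave} under time
translations, $Wf_t=\frac12(u^f(t)+u^f(-t))$. The right-hand side solves the
wave equation with Cauchy data $(Wf,0)$ at $t=0$, and its boundary values
vanish because $f$ is odd.
\end{proof}

\subsection{Unique continuation and approximate controllability}

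The following theorem is due to Tataru \cite{Ta} for scalar equations, and to
Eller, Isakov, Nakamura and Tataru \cite{EINT} for systems with scalar
principal part. It applies because the coefficients of $P$ do not depend on
time.

\begin{Theorem}\label{localUC}
Let $u$ be a smooth solution of $(\p_t^2+P)u=0$ near an interior point
$(t_0,x_0)$. Let $F$ be a smooth real function with $|\p_tF|<|d_xF|_g$ at that
point. If $u=0$ where $F<F(t_0,x_0)$, then $u=0$ near $(t_0,x_0)$.
\end{Theorem}

Its global consequence is well known, see \cite{ET}. We include the derivation
for completeness.

\begin{Corollary}\label{UC}
Let $u$ be a smooth solution of $(\p_t^2+P)u=0$ on $(-r,r)\times M$. Assume
that either $X$ is open in $M$ and $u=0$ on $(-r,r)\times X$, or $X$ is open in
$\p M$ and $u=\nabla_\nu u=0$ on $(-r,r)\times X$. Then $u(0,\cdot)=0$ on
$M(X,r)$.
\end{Corollary}

\begin{proof}
Suppose that $u$ vanishes near $(-s,s)\times\{p\}$, where $s\le r$ and
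$B(p,\rho)$ is normal, and let $d(p,x)<\min(s,\rho)$. Choose $\kappa\in(0,1)$
and $\eta>0$ so that
\[
F(t,z)=d(p,z)+\kappa\sqrt{t^2+\eta}
\]
satisfies $F(0,x)<\min(\kappa s,\rho)$. Then $K=\{F\le F(0,x)\}$ is a compact
subset of $(-s,s)\times B(p,\rho)$. If $K$ met $\supp u$, a minimum point of $F$
on $K\cap\supp u$ would have $z\ne p$, and Theorem \ref{localUC} would give a
contradiction there. Hence $u=0$ near $(0,x)$. Translating in time, we see that
$u$ vanishes near $(-s',s')\times\{x\}$, where $s'=s-d(p,x)$. Finitely many such
steps, along an interior path of length less than $r$ from $X$, prove the first
case at interior points. Boundary points follow by continuity.

In the second case, let $y\in X$ and $d(x,y)<r$. Attach a small half-ball to $M$
along $X$ at $y$, and extend the bundle and the coefficients smoothly. The
equation forces $u$ to vanish to infinite order on $(-r,r)\times X$, so its
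extension by zero is a smooth solution. Now apply the same steps along a path
that starts in the half-ball, close to $y$.
\end{proof}

\begin{Lemma}\label{density}
Let $r>0$, and let $\Gamma\subset\p M$ and $O\subset M$ be non-empty and open.
\begin{itemize}
\item[(i)] $W\cF_\odd(\Gamma,r)$ is a dense subspace of $L^2(M(\Gamma,r))$.
\item[(ii)] The span of the spaces $C(t)L^2(O)$, $|t|<r$, is a dense subspace
of $L^2(M(O,r))$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $X$ for $\Gamma$ or $O$, and $Y_r$ for the corresponding subspace. By
\eqref{speed1} and \eqref{speed2}, $Y_r\subset L^2(M(X,r))$. It remains to show
that any $w\perp Y_r$ vanishes on $M(X,r)$.

Assume first that $w\in\cD$, and put $z(t)=C(t)w$. In case (ii),
$\pair{z(t),v}=\pair{w,C(t)v}=0$ for $v\in L^2(O)$ and $|t|<r$, so $z=0$ on
$(-r,r)\times O$. In case (i), we integrate the derivative of
$\pair{\p_tu^f,z}-\pair{u^f,\p_tz}$ over $t<0$ and use \eqref{green} to get
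\[
\pair{W\p_tf,w}=\int_{-r}^0\int_\Gamma\pair{f,\nabla_\nu z}_E\,dS\,dt,
\qquad f\in\cF(\Gamma,r).
\]
The left-hand side vanishes when $f$ is even in $t$. Hence $\nabla_\nu z=0$ on
$(-r,0)\times\Gamma$, and on $(-r,r)\times\Gamma$ since $z$ is smooth and even.
In both cases Corollary \ref{UC} gives $w=z(0)=0$ on $M(X,r)$.

For general $w$, take a standard mollifier $\chi_\e\in C_0^\infty(-\e,\e)$ and
put $w_\e=\int\chi_\e(t)C(t)w\,dt$. Integration by parts in $t$ shows that
$w_\e\in\cD$. By Lemma \ref{reflection} in case (i), and by \eqref{cosine} in
case (ii), $C(t)Y_{r-\e}\subset Y_r$ for $|t|<\e$. Thus $w_\e\perp Y_{r-\e}$,
and so $w_\e=0$ on $M(X,r-\e)$. Finally, $w_\e\to w$ in $L^2$ as $\e\to0$.
\end{proof}

\section{Construction of the unitary operator}

From now on the hypotheses of Theorem \ref{main} are in force, and an index
$i=1,2$ refers to the $i$th structure. We use $\psi$ and $\phi$ to identify
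$\cS_1$ with $\cS_2$, calling both $\cS$, and to identify the bundles over them.
One source on $\cS$ then generates a wave on each manifold. After a shift in
time, the hypothesis says that for $f\in\cF(\cS,T)$ the waves $u_1^f$ and
$u_2^f$ have the same Neumann data on $(-\infty,T)\times\cS$. We denote these
data by $\Lambda f$.

\subsection{Inner products}

We first check that the two boundary measures agree.

\begin{Lemma}\label{measure}
The metrics $g_1$ and $g_2$ induce the same metric on $\cS$.
\end{Lemma}

\begin{proof}
Suppose that $d_1(y,y')<r<\min(d_2(y,y'),T)$ for some $y,y'\in\cS$ and $r>0$.
Choose neighborhoods $\Gamma,\Gamma'\subset\cS$ of $y,y'$ and $\e\in(0,T)$ with
$d_2(\Gamma,\Gamma')>r+\e$. Take $f\in\cF(\Gamma,\e)$ with $f(0,y)\ne0$. By
\eqref{speed1}, $u_2^f$ vanishes near $(-r,r)\times\Gamma'$. Hence $u_1^f$ has
zero Dirichlet and Neumann data on $(-r,r)\times\Gamma'$, and Corollary \ref{UC}
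gives $f(0,y)=u_1^f(0,y)=0$. This is a contradiction.

By symmetry, $\min(d_1,T)=\min(d_2,T)$ on $\cS\times\cS$. The claim follows,
since $|\dot c(0)|_{g_i}=\lim_{t\to0}d_i(c(t),c(0))/|t|$ for every smooth curve
$c$ in $\cS$.
\end{proof}

\begin{Lemma}\label{unitary}
There is a unitary operator $U:L^2(M_1;E_1)\to L^2(M_2;E_2)$ such that
$UW_1f=W_2f$ for all $f\in\cF(\cS,T)$.
\end{Lemma}

\begin{proof}
We use Blagovestchenskii's argument. Let $f,h\in\cF(\cS,T)$ and
$w_i(t,s)=\langle u_i^f(t),u_i^h(s)\rangle$. By \eqref{green}, for $t,s<T$,
\[
(\p_t^2-\p_s^2)w_i
=\int_\cS\big(\pair{f(t),\Lambda h(s)}_E-\pair{\Lambda f(t),h(s)}_E\big)\,dS .
\]
By Lemma \ref{measure}, the right-hand side does not depend on $i$. Thus
$w_1-w_2$ solves the homogeneous wave equation in the variables $t,s<T$, and it
vanishes for $t$ near $-T$. The backward characteristic triangle with vertex
$(0,0)$ gives $w_1(0,0)=w_2(0,0)$, that is,
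\[
\pair{W_1f,W_1h}=\pair{W_2f,W_2h}.
\]
So $W_1f\mapsto W_2f$ is a well-defined linear isometry. Its domain and range
are dense by Lemma \ref{density}(i), because $M_i(\cS,T)=M_i$.
\end{proof}

\subsection{Continuation in time}

The strict inequality for $T$ leaves a little time to spare, and this is enough
to match the two evolutions for all times.

\begin{Lemma}\label{intertwine}
We have $UC_1(t)=C_2(t)U$ for all $t\in\R$, and $UH_1=H_2U$ with equality of
domains. In particular, $U\cD_1=\cD_2$.
\end{Lemma}

\begin{proof}
Choose $r<T$ such that $M_i(\cS,r)=M_i$ for $i=1,2$. For
$f\in\cF_\odd(\cS,r)$ and $|t|<T-r$, Lemmas \ref{reflection} and \ref{unitary}
give
\[
UC_1(t)W_1f=UW_1f_t=W_2f_t=C_2(t)UW_1f .
\]
These $W_1f$ are dense by Lemma \ref{density}(i), so $UC_1(t)=C_2(t)U$ for small
$t$. The identity $C(2t)=2C(t)^2-1$ extends this to all $t$. By the spectral
theorem, $v\in\Dom(H)$ if and only if $2t^{-2}(v-C(t)v)$ converges as $t\to0$,
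and the limit is then $Hv$. This proves the remaining claims.
\end{proof}

\section{Global determination}

\subsection{Determination of the manifold and the metric}

We regard real continuous functions as multiplication operators. For
$a\in C(M_1;\R)$ and $b\in C(M_2;\R)$ we write $a\sim b$ if $Ua=bU$, so that
$\cA$ consists of the functions $a$ that have such a partner $b$. The relation
respects sums and products, and $a\sim b$ implies $\|a\|_\infty=\|b\|_\infty$.
Hence the partner is unique, and $\cA$ is a uniformly closed algebra containing
the constants. The spectral subspace of $a$ for the interval $(-\infty,r)$ is
$L^2(\{a<r\})$. The spectral theorem therefore gives
\begin{equation}\label{sublevel}
a\sim b\quad\Longleftrightarrow\quad
UL^2(\{a<r\})=L^2(\{b<r\})\ \text{ for all }r\in\R .
\end{equation}

\begin{Lemma}\label{distances}
\begin{itemize}
\item[(i)] If $\Gamma\subset\cS$ is non-empty and open, then
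$\min(d_1(\cdot,\Gamma),T)\in\cA$.
\item[(ii)] If $a\sim b$ and the set $O_1=\{a<c\}$ is non-empty, then so is
$O_2=\{b<c\}$, and $d_1(\cdot,O_1)\sim d_2(\cdot,O_2)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Lemmas \ref{density}(i) and \ref{unitary} give
$UL^2(M_1(\Gamma,r))=L^2(M_2(\Gamma,r))$ for $0<r\le T$. So (i) follows from
\eqref{sublevel}.

In (ii), $UL^2(O_1)=L^2(O_2)$ by \eqref{sublevel}. Lemmas \ref{density}(ii) and
\ref{intertwine} then give $UL^2(M_1(O_1,r))=L^2(M_2(O_2,r))$ for all $r>0$, and
we apply \eqref{sublevel} again.
\end{proof}

The next proposition is the main step. Its proof takes place entirely on $M_1$.

\begin{Proposition}\label{algebra}
$\cA=C(M_1;\R)$.
\end{Proposition}

\begin{proof}
We drop the index $1$ and put
\[
Z=\{x\in M^\inter;\ d(\cdot,x)\in\cA\}.
\]
It suffices to show that $Z=M^\inter$. Indeed, the distance functions to
interior points separate the points of $M$, so the Stone--Weierstrass theorem
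then applies. We use the following test.
\begin{itemize}
\item[$(*)$] Let $x\in M^\inter$ and $a_1,a_2\in\cA$. If $z=x$ is the only
solution in $M$ of the equations $a_1(z)=a_1(x)$ and $a_2(z)=a_2(x)$, then
$x\in Z$.
\end{itemize}
To see this, note that $a=(a_1-a_1(x))^2+(a_2-a_2(x))^2$ belongs to $\cA$ and
vanishes only at $x$. By compactness, the sets $\{a<\e\}$ shrink to $x$ as
$\e\to0$. Their distance functions belong to $\cA$ by Lemma
\ref{distances}(ii), and they converge uniformly to $d(\cdot,x)$.

\emph{Step 1: $Z$ has non-empty interior.}
Fix $y_0\in\cS$ and $0<\delta<\min(\delta_0,T)$ with
$\p M\cap B(y_0,3\delta)\subset\cS$. The points
\[
x=\gamma_y(s),\qquad y\in\p M\cap B(y_0,\delta),\quad 0<s<\delta,
\]
form a non-empty open set. For such $x$, let $a_1=d(\cdot,\cS)$ and
$a_2=\min(d(\cdot,y),T)$. Both belong to $\cA$ by Lemma \ref{distances}(i): for
$a_1$ take $\Gamma=\cS$, and for $a_2$ let $\Gamma$ shrink to $y$. Both equal
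$s$ at $x$. Conversely, suppose that $a_1(z)=a_2(z)=s$. A boundary point nearest
to $z$ is within distance $2s$ of $y$, so it lies in $\cS$. Hence
$d(z,\p M)=s=d(z,y)$, and $z=x$ by \eqref{collar}. Thus $x\in Z$ by $(*)$.

\emph{Step 2: if $p$ is an interior point of $Z$, then every normal ball
$B(p,\rho)$ is contained in $Z$.}
Let $x\in B(p,\rho)$, $x\ne p$. Choose $q\in Z$, $q\ne p$, on the radial segment
from $p$ to $x$. Suppose that $d(z,p)=d(x,p)$ and $d(z,q)=d(x,q)$. Then
$z\in B(p,\rho)$ and
\[
d(p,z)=d(p,q)+d(q,z).
\]
So $q$ lies on a shortest path from $p$ to $z$, and this path is a radial
geodesic. Thus $z$ and $x$ lie on the same radial geodesic, at the same distance
from $p$, and $z=x$. Now $(*)$, with $a_1=d(\cdot,p)$ and $a_2=d(\cdot,q)$,
gives $x\in Z$.

The radius of normal balls can be chosen locally uniformly, so Step 2 shows that
the interior of $Z$ is closed in $M^\inter$. It is non-empty by Step 1, and
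$M^\inter$ is connected. Hence $Z=M^\inter$.
\end{proof}

\begin{Corollary}\label{isometry}
There is an isometry $\Psi:(M_1,g_1)\to(M_2,g_2)$, smooth up to the boundary,
such that $b\circ\Psi\sim b$ for all $b\in C(M_2;\R)$.
\end{Corollary}

\begin{proof}
Proposition \ref{algebra} also holds with the two structures interchanged. So
the relation $\sim$ is an isomorphism between the algebras $C(M_1;\R)$ and
$C(M_2;\R)$. By Gelfand duality, it has the form $b\circ\Psi\sim b$ for a
homeomorphism $\Psi:M_1\to M_2$. Let $p\in M_1$, and apply Lemma
\ref{distances}(ii) with $b=d_2(\cdot,\Psi(p))$ and $c=\e$. This gives
\[
d_1(x,\Psi^{-1}(O_2))=d_2(\Psi(x),O_2),\qquad O_2=B(\Psi(p),\e).
\]
Letting $\e\to0$, we see that $\Psi$ preserves distances.

By invariance of domain, $\Psi$ maps interior onto interior and boundary onto
boundary. The Myers--Steenrod theorem \cite{MS} states that a
distance-preserving bijection between connected Riemannian manifolds without
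boundary is a smooth Riemannian isometry. It applies to the interiors, whose own
distance functions are the restrictions of $d_1$ and $d_2$. Finally,
\eqref{collar} shows that in the collar coordinates
\[
\Psi(s,y)=(s,\Psi(y)).
\]
This map is smooth for $s>0$, and hence also up to $s=0$. The same applies to
$\Psi^{-1}$.
\end{proof}

\subsection{Determination of the bundle, the connection and the potential}

Let $v\in\cD_1$, so that $Uv\in\cD_2$ and both sections are smooth. For all
$b\in C(M_2;\R)$, Corollary \ref{isometry} gives
\[
\int_{M_2}b\,|Uv|^2\,dx=\int_{M_1}(b\circ\Psi)\,|v|^2\,dx .
\]
Since $\Psi$ preserves volume, $|(Uv)(\Psi(x))|=|v(x)|$ for every $x$. The
values of the sections in $\cD_i$ fill each interior fiber of $E_i$, and
$U\cD_1=\cD_2$. Therefore the formula
\begin{equation}\label{Phi}
\Phi(v(x))=(Uv)(\Psi(x)),\qquad v\in\cD_1,\quad x\in M_1^\inter,
\end{equation}
defines a unitary map of each interior fiber of $E_1$ onto the corresponding
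fiber of $E_2$. It takes smooth local frames to smooth local frames, so $\Phi$
is a Hermitian vector bundle isomorphism over the interiors, covering $\Psi$. By
density, \eqref{Phi} holds almost everywhere for every $v\in L^2(M_1;E_1)$.

Pull the second structure back by $\Psi$, so that both bundles lie over
$(M,g)=(M_1,g_1)$ and $U$ acts pointwise as $\Phi$. By Lemma \ref{intertwine},
$\Phi P_1=P_2\Phi$ on $C_0^\infty(M^\inter;E_1)$. For a smooth real function
$a$, the product rule gives
\[
P_i(av)-aP_iv=-2(\nabla_i)_{\grad a}v+(d^*da)\,v .
\]
It follows that $\Phi(\nabla_1)_{\grad a}v=(\nabla_2)_{\grad a}\Phi v$. Every
tangent vector is the value of a gradient, so $\Phi^*\nabla_2=\nabla_1$ on
$M^\inter$. Being unitary, $\Phi$ then intertwines the operators
$\nabla_i^*\nabla_i$. Subtracting these from $P_i$ gives $\Phi^*V_2=V_1$ on
$M^\inter$.

\subsection{Extension to the boundary}

Parallel transport along the geodesics $\gamma_y$ identifies $E_i$ over the
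collar with $[0,\delta_0)\times E_i|_{\p M}$, smoothly up to $s=0$. Since $\Phi$
preserves the connections, it commutes with this transport for $s>0$. In these
identifications it is therefore independent of $s$. So $\Phi$ extends to a
smooth Hermitian vector bundle isomorphism over all of $M$, and
$\Phi^*\nabla_2=\nabla_1$ and $\Phi^*V_2=V_1$ hold up to the boundary by
continuity.

It remains to compare $\Phi$ with $\phi$, and for this we undo the pullback by
$\Psi$. Let $f\in\cF(\cS,T)$, regarded as a source on $\cS_1$. By Lemma
\ref{unitary}, \eqref{Phi} and continuity,
$\Phi((W_1f)(x))=(W_2f)(\Psi(x))$ for all $x\in M_1$. In particular,
\[
\Phi(f(0,y))=(W_2f)(\Psi(y)),\qquad y\in\cS_1 .
\]
The boundary value of $W_2f$ is $\phi\circ f(0,\cdot)\circ\psi^{-1}$ on $\cS_2$,
and zero on the rest of $\p M_2$. Taking $f(0,y)\ne0$, with $f(0,\cdot)$
supported in smaller and smaller neighborhoods of $y$, we get
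$\Psi(y)=\psi(y)$. The identity now reads $\Phi(f(0,y))=\phi(f(0,y))$, and
$f(0,y)$ is an arbitrary vector of the fiber. Hence $\Phi=\phi$ on
$E_1|_{\cS_1}$, and Theorem \ref{main} is proved. \qed

\end{document}
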